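\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\U{\mathcal{U}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\Sph{\mathbb{S}^{N-1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[The sigma model on fractals]{The Nonlinear Sigma Model on Fractals
of Spectral Dimension Less Than Two.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the $O(N)$ nonlinear sigma model, $N\ge3$, on a class of
fractals which contains the Sierpinski carpet and all post critically
finite sets with a regular harmonic structure. At every temperature the
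lattice models converge to a random H\"older continuous map into the
sphere, whose law depends only on the resistance metric. For $N\ge2$ we
also prove that, on fractal graphs of spectral dimension $d_S<2$, the
correlation length has the exact order $\beta^{1/(d_w-d_f)}$ predicted by
Gefen, Aharony and Mandelbrot, and the susceptibility has the exact order
$\beta^{d_S/(2-d_S)}$.
\end{abstract}

\maketitle

\section{Introduction and outline of the results.}

The nonlinear sigma model on a space $K$ with an energy form $\E$ is the
probability measure on maps $\sigma:K\to\Sph$ given formally by
\[
Z^{-1}e^{-\frac12\E[\sigma]}\prod_{x\in K}d\sigma(x)\,.
\]
On a finite graph this is the classical $O(N)$ ferromagnet, called the XY
model for $N=2$ and the Heisenberg model for $N=3$. On an interval it is
Brownian motion on the sphere. To give it a meaning on other spaces one has
to show that lattice approximations converge. The first obstacle is to
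prove that the spins stay aligned over an unbounded number of lattice
spacings. The classical tool for this, the infrared bound of J.~Fr\"ohlich,
B.~Simon and T.~Spencer [FSS], needs a periodic lattice.

\vskip0.2truecm\noindent
Spin systems on fractals were studied by Y.~Gefen, A.~Aharony and
B.~Mandelbrot [GAM1,2] as models of nonintegral dimension. They argued, as
A.~Coniglio [Co] did for percolation clusters, that continuous spins at low
temperature behave like a resistor network. If the resistance between
points at distance $d$ grows like $d^\zeta$, then the correlation length at
inverse temperature $\beta$ should be of order $\beta^{1/\zeta}$. In terms
of the fractal and walk dimensions one has $\zeta=d_w-d_f$, so $\zeta>0$
means that the {\it spectral dimension} $d_S=2d_f/d_w$ is less than two.
The argument is a spin wave approximation, which neglects vortices and the
curvature of the sphere.

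\vskip0.2truecm\noindent
The absence of spontaneous magnetization on recurrent graphs is due to
D.~Cassi [Ca] and F.~Merkl - H.~Wagner [MW]. In the direction of order,
X.~Han [Ha] proved Gaussian domination on a finite graph below a
temperature depending on the graph. For the XY model, M.~Disertori -
M.~Mihailescu [DM] bounded the correlations from below in terms of
resistance, with constants depending on the size of the largest hole of the
graph. Neither estimate is uniform along the approximations of a gasket or
a carpet. Continuum sigma models have been constructed in the hierarchical
case by K.~Gaw\c{e}dzki - A.~Kupiainen [GK] and, for $N=3$ on the Euclidean
plane, in the recent preprint [OA]. On fractals, scalar fields with
polynomial interaction are treated in [CY]. We are not aware of an earlier
construction of the sigma model on the carpet or on the gasket.

\vskip0.2truecm\noindent
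Our basic estimate holds on every finite network whose {\it resistance
metric} $R$ is doubling, with no symmetry or self-similarity. On a ball of
radius $r$ the oscillation of the spins has a Gaussian tail of variance of
order $r$ (Theorem 3.7), and
\[
\langle\sigma_x\cdot\sigma_y\rangle=1-\tfrac{N-1}{2}R(x,y)
+O\bigl(R(x,y)^{4/3}\bigr)
\]
(Theorem 3.8). The constants depend only on $N$ and the doubling constant.
On fractal graphs we complete this with exponential decay on the scale
$\beta^{1/\zeta}$. This proves the prediction above, up to constant
factors, for the second moment correlation length (Theorem 3.10).

\vskip0.2truecm\noindent
Our main result is Theorem 4.6. Let a compact doubling space $(K,R)$ of
topological dimension one be approximated by networks with short edges, and
let $N\ge3$. Then the lattice models converge, along the whole sequence, to
a random continuous map $K\to\Sph$ whose law does not depend on the
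approximation. The coupling constant is scaled exactly as for the free
field.

\vskip0.2truecm\noindent
The proofs use the fact that, when $N-2$ coordinates of the spins are
frozen, the other two form an XY model with random couplings. This
observation was exploited by A.~Patrascioiu - E.~Seiler [PS] and more
recently in [AGS], [GM]. We estimate the XY model by rotating two
independent copies of it into each other, in the variables of J.~Ginibre
[Gi]. The random couplings vanish only where a spin meets a subsphere of
codimension two. A field which is already regular on a smaller scale
therefore avoids this subsphere for most choices of coordinates, and this
permits an induction on scales in which the constants do not deteriorate.
The averaging over coordinates is similar to that of R.~Hardt,
D.~Kinderlehrer and F.-H.~Lin [HKL] for harmonic maps. Uniqueness of the
limit is proved first near a constant map, by a contraction of Dobrushin
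type [Do]. It is then propagated by analytic continuation along local
rotations of the spins.

\vskip0.2truecm\noindent
Two questions are not settled here. For $N=2$ the space of maps may be
disconnected, and we obtain limit points but do not prove their uniqueness.
Also, our lower bounds on correlations concern distances up to the order of
$\beta^{1/\zeta}$, and we do not prove an exponential lower bound beyond
that scale.

\section{Resistance Metrics, Fractal Graphs and Spin Models}

This section fixes the notation and lists the known results which we use.
We refer to [Ki1] for networks, to [Gr] for the FKG inequality and the
random cluster model, and to [LT] for Dudley's entropy bound and the
Sudakov-Fernique inequality.

\begin{defn}{\bf (Networks)}
A {\it network} is a finite set $V$ with couplings $J_{xy}=J_{yx}\ge0$ such
that the {\it edges}, the pairs with $J_{xy}>0$, form a connected graph. We
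orient each edge, write $\nabla f=f(x)-f(y)$, and set
\[
\E(f,g):=\sum J\,\nabla f\,\nabla g\,,\qquad \E[f]:=\E(f,f)\,.
\]
Sums without indices run over the edges. The {\it resistance} $R(x,y)$ is
the least constant such that
\begin{equation}
|f(x)-f(y)|^2\le R(x,y)\,\E[f]\qquad\text{for all } f\,.
\end{equation}
For $Q\subset V$ we define $\E_Q$ and $R_Q\in[0,\infty]$ in the same way,
keeping only the edges inside $Q$. For a function $w\ge0$ we denote by
$\E^w$ and $R^w$ the objects associated to the couplings
$J^w_{xy}:=J_{xy}w(x)w(y)$.
\end{defn}

The resistance is a metric, and it decreases when the couplings increase.
Its closed balls are denoted by $B(x,r)$. The {\it Green function} with
base point $o$,
\[
G(x,y):=\tfrac12\bigl(R(o,x)+R(o,y)-R(x,y)\bigr)\,,
\]
satisfies $\E(G(\cdot,y),f)=f(y)-f(o)$. The {\it trace} of $\E$ on a set
$T\ni o$ is the energy of the harmonic extension from $T$. It is the form
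of a network on $T$ with the same resistances, and its matrix on
$T\setminus\{o\}$ is the inverse of that of $G$. Expanding the squares, one
checks the ground state identity
\begin{equation}
\E[wf]=\E^w[f]+\E(w,wf^2)\,.
\end{equation}
The random walk on the network jumps from $x$ to $y$ with probability
proportional to $J_{xy}$. A metric space is {\it $D$-doubling} if each ball
is covered by $D$ balls of half its radius. A network is $D$-doubling if
$(V,R)$ is.

\begin{defn}{\bf (Fractal graphs)}
Let $d_f,\zeta>0$ and $\Lambda\ge1$. A finite connected graph, with graph
distance $d$ and unit couplings, is {\it $(d_f,\zeta,\Lambda)$-regular} if
\[
\Lambda^{-1}\ell^{d_f}\le\#\{y:d(x,y)\le\ell\}\le\Lambda\ell^{d_f}\,,\qquad
\Lambda^{-1}d^\zeta\le R\le\Lambda d^\zeta
\]
for all $x$ and all $\ell$ between $1$ and the diameter. We set
$d_w:=d_f+\zeta$ and $d_S:=2d_f/d_w$.
\end{defn}

Both $d$ and $R$ are then doubling, with constants depending only on
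$d_f,\zeta,\Lambda$. See [BCK] for the relation of these conditions to
sub-Gaussian heat kernel bounds.

\begin{defn}{\bf (Approximating sequences)}
Let $(K,R)$ be a compact doubling metric space. Networks $(V_n,J_n)$ with
$V_n\subset K$, forms $\E_n$ and resistances $R_n$ are an {\it
approximating sequence} of $(K,R)$ if
\begin{itemize}
\item[i)] $\max_{x\in K}R(x,V_n)\to0$;
\item[ii)] $\max_{V_n\times V_n}|R_n-R|\to0$, and
$\Lambda^{-1}R\le R_n\le\Lambda R$ on $V_n$ for a fixed $\Lambda$;
\item[iii)] $\max\{R(x,y):\{x,y\}\text{ is an edge of }V_n\}\to0$.
\end{itemize}
\end{defn}

Such networks are doubling with a common constant. Multiplying all
couplings by $\beta$ replaces $R$ by $R/\beta$, so the temperature is part
of the metric. There are two main examples, both of topological (covering)
dimension one.

\vskip0.1truecm\noindent
a) Let $K$ be a connected post critically finite self-similar set with a
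regular harmonic structure. Its resistance metric is doubling, and the
standard networks on the sets $V_n$ approximate it with $R_n=R$
[Ki1, Chapters 3 and 4].

\vskip0.1truecm\noindent
b) Let $K$ be the Sierpinski carpet and let $V_n$ be the set of centers of
its $8^n$ squares of level $n$, two centers being adjacent when the squares
share a side. These graphs are $(d_f,\zeta,\Lambda)$-regular with
$d_f=\log8/\log3$ and with $\zeta>0$, $\Lambda$ independent of $n$ (see
[BB], [KZ]). With couplings $3^{n\zeta}$ one has
$R_n\asymp|x-y|^\zeta$. By the Arzel\`a-Ascoli theorem $R_n$ converges along
subsequences, and each convergent subsequence approximates its limit. The
limits agree up to a constant factor by the uniqueness theorem of [BBKT].
Hence the whole sequence is approximating once the resistance between two
fixed points is normalized.

\begin{defn}{\bf (Spin models)}
For $N\ge2$, the {\it $O(N)$ model} on a network is the probability measure
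$\PP$ on $(\Sph)^V$ with density proportional to
$\exp\sum J\,\sigma_x\cdot\sigma_y$. Its expectation is denoted by
$\langle\cdot\rangle$. The model {\it pinned} at $o$ is obtained by fixing
$\sigma_o=e_1$.
\end{defn}

Rotation invariant functions have the same law in the two models. Let
$\Pi\subset\RR^N$ be a plane, with orthogonal projection $P_\Pi$, and write
\begin{equation}
P_\Pi\sigma_x=\rho_xz_x\,,\qquad \rho_x\ge0\,,\qquad z_x=e^{i\theta_x}\,.
\end{equation}
Given the components of all the spins orthogonal to $\Pi$, the field $z$ is
an XY model with couplings $J^\rho$. We call it the {\it embedded XY
model}.

\begin{thm}{\bf [BL] (Brascamp-Lieb inequality)}
Let $H$ be an even $C^2$ function on a Euclidean space, with Hessian at
least $\frac12I$. Under the probability measure proportional to $e^{-H}$
one has ${\rm Var}\,F\le2\,\EE|dF|^2$ for $F$ of class $C^1$ and of finite
variance, and $\EE e^{\ell}\le e^{|\ell|^2}$ for linear $\ell$.
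\end{thm}

The second inequality follows from the first, applied to the measures
tilted by $e^{t\ell}$, for which it also holds.

\section{Gaussian Bounds and the Correlation Length.}

In this section, unless otherwise stated, the network is $D$-doubling and
$c,C$ are positive constants depending only on $N$ and $D$. We begin with a
standard construction (compare [BCK], [Ki2]).

\begin{lem}{\bf (Cutoff functions)}
There is $C_0=C_0(D)\ge1$ such that for every ball $B(x,r)$ some
$\chi:V\to[0,1]$ equals $1$ on $B(x,r)$, vanishes off $B(x,2r)$, and
satisfies $\E[\chi]\le C_0/r$.
\end{lem}
\begin{proof}
Cover $B(x,r)$ by $C$ balls $B(p,r/16)$ centered in it. For $k\ge1$ cover
the annulus $\{2^kr<R(x,\cdot)\le2^{k+1}r\}$ by $C$ balls $B(q,2^kr/32)$
centered in it. For such $p,q$ we have $R(p,q)\ge2^{k-1}r$. Let $f_{pq}$
have values $1$ at $p$ and $0$ at $q$, and energy $1/R(p,q)$. By (2.1),
$f_{pq}\ge3/4$ on the ball around $p$ and $f_{pq}\le1/4$ on the ball around
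$q$. Let $g_{pq}$ be $2f_{pq}-\frac12$ truncated to $[0,1]$, and set
$\chi:=\max_p\min_qg_{pq}$, or $\chi:=1$ if there is no $q$. This function
has the required values. Since $|\nabla\chi|\le\max_{p,q}|\nabla g_{pq}|$,
its energy is at most $\sum_{p,q}4/R(p,q)\le C/r$.
\end{proof}

For $x\in U\subset V$, let $h_U(y)$ be the probability that the walk
started at $y$ reaches $x$ without leaving $U$.

\begin{lem}
For all $y\in U$ and $s>0$ we have
\begin{equation}
R_U(x,y)\le\frac{R(x,y)}{h_U(y)^2}\,,\qquad\qquad
1-h_{B(x,s)}(y)\le\Bigl(\frac{2C_0R(x,y)}{s}\Bigr)^{1/2}.
\end{equation}
\end{lem}
\begin{proof}
Let $h=h_U$ and $f(x)=0$. The function $hf^2$ is supported in
$U\setminus\{x\}$, where $h$ is harmonic. So (2.2) gives
$\E[hf]=\E^h[f]\le\E_U[f]$, and (2.1) applied to $hf$ gives the first
bound. The function $h_{B(x,s)}$ has the least energy among those equal to
$1$ at $x$ and to $0$ off $B(x,s)$. By Lemma 3.1 its energy is at most
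$2C_0/s$, and (2.1) gives the second bound.
\end{proof}

A ball, regarded as a network on its own, may be badly connected near its
boundary. This can be repaired by enlarging it.

\begin{prop}{\bf (Well connected neighborhoods)}
There is $A=A(D)\ge1$ such that every ball $B(x,r)$ lies in a set
$Q=Q(x,r)$ with $R_Q(x,u)\le Ar$ for all $u\in Q$. In particular
$Q\subset B(x,Ar)$.
\end{prop}
\begin{proof}
Let $M=M(D)$ be such that every ball of radius $8C_0r$ is covered by $M$
balls of radius $r/4$. Set $\gamma:=2^{-M-1}$ and $A:=16C_0/\gamma^2$. If
$r$ is smaller than all nonzero distances we take $Q=\{x\}$. So it suffices
to deduce the statement for $r$ from the statement for $r/4$.

Partition $B(x,8C_0r)$ into sets $U_i\subset B(x_i,r/4)$, $i\le M$, and let
$Q_i:=Q(x_i,r/4)$. Fix $y\in B(x,r)$. By (3.1), the walk from $y$ reaches
$x$ inside $B(x,8C_0r)$ with probability at least $1/2$. Hence there is a
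set $I$ of indices such that, with probability at least $\gamma$, it does
so and the pieces visited up to that time, endpoints included, are exactly
the $U_i$ with $i\in I$. Let $U:=\bigcup_{i\in I}U_i$. By the Markov
property at the first visit to $U_i$, each $U_i$ with $i\in I$ contains a
point $y_i$ such that $h_U(y_i)\ge\gamma$.

The set $Q^y:=\bigcup_{i\in I}Q_i$ contains $U$, and so $x$ and $y$. For
$i\in I$ and $u\in Q_i$, (3.1) gives
\[
R_{Q^y}(x,u)\le R_U(x,y_i)+R_{Q_i}(y_i,u)\le
\frac{8C_0r}{\gamma^2}+\frac{Ar}{2}=Ar\,.
\]
We take for $Q$ the union of the sets $Q^y$, $y\in B(x,r)$.
\end{proof}

The next two statements concern the XY model with arbitrary nonnegative
couplings, and do not use doubling. For a real function $a$ on the oriented
edges we set $\|a\|^2:=\sum Ja^2$.

\begin{lem}{\bf (Rotation of two copies)}
Let $z=e^{i\theta}$ and $z'$ be independent XY models with the same
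couplings, with $z_o$ and $z'_o$ fixed at arbitrary unit vectors. Then
$X(a):=\sum Ja\,(z_x\cdot z'_y-z'_x\cdot z_y)$ satisfies
\begin{equation}
\langle e^{X(a)}\rangle\le e^{2\|a\|^2}\,,\qquad\langle X(a)\rangle=0\,,
\qquad\langle X(a)^2\rangle\le2\|a\|^2\,.
\end{equation}
Moreover
\begin{equation}
\Bigl\langle\exp\sum Ja\sin\nabla\theta\Bigr\rangle\le e^{\|a\|^2}\,.
\end{equation}
\end{lem}
\begin{proof}
Changing the signs of $z'$ and $a$, we may assume $z_o\cdot z'_o\ge0$.
Write $z_x=e^{i(u_x+v_x-\pi/4)}$ and $z'_x=e^{i(u_x-v_x+\pi/4)}$. Here
$u_x,v_x$ are integrated uniformly over the circle for $x\ne o$, and we can
choose $v_o\in[0,\pi/2]$. For any angle $\alpha$,
\begin{multline*}
\cos\alpha\,(z_x\cdot z_y+z'_x\cdot z'_y)
+\sin\alpha\,(z_x\cdot z'_y-z'_x\cdot z_y)\\
=2\cos v_x\cos v_y\cos(\nabla u-\alpha)
+2\sin v_x\sin v_y\cos(\nabla u+\alpha)\,.
\end{multline*}
Let $Z(\alpha)$ be the partition function of this interaction, the angle
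being allowed to depend on the edge. Expand the exponential, and write
$\cos(\nabla u\pm\alpha)$ as a sum of two characters. Each term is then a
product of four factors: a nonnegative constant, an integral of a monomial
in the $\cos v_x$ and $\sin v_x$, which is nonnegative, an integral of a
character of $\nabla u$, which is $0$ or $1$, and a phase. Only the phase
depends on $\alpha$, and it equals $1$ for $\alpha=0$. Hence
$Z(\alpha)\le Z(0)$. For $|a|\le1$ we choose $\alpha=\arcsin a$ and obtain
\[
\langle e^{X(a)}\rangle\le\exp\Bigl(2\sum J\bigl(1-\sqrt{1-a^2}\bigr)\Bigr).
\]
Replacing $a$ by $ta$ and expanding at $t=0$ gives the assertions on the
first two moments. The exponential bound follows from
$1-\sqrt{1-a^2}\le a^2$. It extends to all $a$, since an edge with $|a|>1$
contributes at most $2Ja^2$ to $X(a)$. The proof of (3.3) is the same, with
one copy and the interaction $\cos(\nabla\theta-\alpha)$.
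\end{proof}

\begin{prop}{\bf (Local order in the XY model)}
Let $o\in Q\subset V$ and assume $R_Q(o,x)\le\delta\le1/16$ for all
$x\in Q$. Then for $p\in Q\setminus\{o\}$, $r:=R_Q(o,p)$ and $t>0$,
\begin{equation}
\langle\sin^2(\theta_p-\theta_o)\rangle\le\frac{r}{(1-4\delta)^2}\,,\qquad
\PP\bigl(|z_p-z_o|\ge t\bigr)\le4e^{-t^2/(32r)}\,.
\end{equation}
\end{prop}
\begin{proof}
Fix $z_o=e_1$ and $z'_o=e$, a unit vector. By symmetry
$\langle z_x\rangle=m_xe_1$ and $\langle z'_x\rangle=m_xe$ for some numbers
$m_x\le1$. Let $m:=\min_Qm_x$ and suppose first that $m>0$. Let $g$ be the
Green function of $\E_Q$ with base point $o$ and pole $p$. Set
$a:=\nabla g/(m_xm_y)$ on the edges inside $Q$, and $a:=0$ elsewhere. Then
$\|a\|^2\le r/m^4$ and
\[
Y:=\langle X(a)\,|\,z\rangle
=\E_Q\Bigl(g,\,x\mapsto\frac{e\cdot z_x}{m_x}\Bigr)
=e\cdot\Bigl(\frac{z_p}{m_p}-e_1\Bigr).
\]
The reflection exchanging $e$ and $e_1$ shows that
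$\langle X(a)\,|\,z'\rangle$ has the law of $-Y$. These two conditional
expectations are projections of $X(a)$ on orthogonal spaces of centered
variables. Thus (3.2) and Jensen's inequality give
\begin{equation}
\langle Y^2\rangle\le r/m^4\,,\qquad
\langle e^{sY}\rangle\le e^{2s^2r/m^4}\qquad(s\in\RR)\,.
\end{equation}
Summing the first bound over $e=e_1,e_2$, we get
$m_p^{-2}-1\le2\delta/m^4$. At a point $p$ where $m_p=m$ this reads
\[
m^2(1-m^2)\le2\delta\le1/8\,.
\]
So $m=1/\sqrt2$ is impossible under our assumption. Now multiply all the
couplings by $\lambda\ge1$. The assumption persists, $m$ is continuous in
$\lambda$, and $m\to1$ as $\lambda\to\infty$ because $Q$ is connected.
Hence $m>1/\sqrt2$ for $\lambda=1$, and then $m^2\ge1-4\delta$.

The first bound in (3.4) follows from (3.5) with $e=e_2$. Since
$m^4\ge1/2$, we also have $\PP(Y\ge t/\sqrt2)\le e^{-t^2/(32r)}$. We apply
this with $e=\pm e_1,\pm e_2$ and use $|z_p-e_1|\le|z_p/m_p-e_1|$.
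\end{proof}

To apply this to the embedded XY model we need planes for which $\rho$
stays away from zero. Let $\EE_\Pi$ denote the average over a uniformly
distributed plane, and $\angle(u,v)\in[0,\pi]$ the angle between two
vectors.

\begin{lem}{\bf (Choice of a plane)}
For every $M$ there is $\eta=\eta(N,M)\in(0,1)$ with the following
property. Let $S\subset\Sph$ be covered by $M$ sets of diameter at most
$\eta$, and let $\mathcal G$ be the set of planes with $|P_\Pi u|\ge\eta$
for all $u\in S$. Then
\[
\angle(u,v)\le2\,\EE_\Pi\bigl[1_{\mathcal G}\,\angle(P_\Pi u,P_\Pi v)\bigr]
\qquad u,v\in\Sph\,.
\]
\end{lem}
\begin{proof}
A uniform direction $e$ in a uniform plane is uniform on $\Sph$. Computing
in two ways the probability that $e\cdot u$ and $e\cdot v$ have different
signs, we find $\EE_\Pi\angle(P_\Pi u,P_\Pi v)=\angle(u,v)$. Moreover
\[
\angle(P_\Pi u,P_\Pi v)\le\pi\frac{|P_\Pi(u-v)|}{|P_\Pi u|}
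\le\pi\frac{\angle(u,v)}{|P_\Pi u|}\,.
\]
The law of $|P_\Pi u|$ does not depend on $u$ and gives mass at most $Nt^2$
to $[0,t]$. Hence $1/|P_\Pi u|$ is integrable, and the complement of
$\mathcal G$ has probability at most $4MN\eta^2$. For small $\eta$ this
complement contributes at most $\frac12\angle(u,v)$ to the average.
\end{proof}

We write $\osc_B\sigma$ for the diameter of $\{\sigma_x:x\in B\}$.

\begin{thm}{\bf (Gaussian bound for the oscillation)}
For the $O(N)$ model on a $D$-doubling network,
\begin{equation}
\PP\bigl(\osc_{B(x,r)}\sigma\ge t\bigr)\le Ce^{-ct^2/r}
\qquad x\in V\,,\quad r,t>0\,.
\end{equation}
\end{thm}
\begin{proof}
Cover $B^*:=B(x,3Ar)$ by $M=M(D)$ balls of radius $r/2$. Take $\eta$ from
Lemma 3.6, and let $\Omega$ be the event that the oscillation on each of
these balls is at most $\eta$. Since oscillations never exceed $2$, we may
assume $t\le2$ and $r\le r_0:=\eta^2/(32A)$.

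Let $y,y'\in B(x,r)$ be distinct. The set $Q=Q(y,R(y,y'))$ contains $y'$
and lies in $B^*$. Fix a plane $\Pi$ and use the notation (2.3). The event
$\Omega_\Pi:=\{\rho\ge\eta\text{ on }B^*\}$ depends only on the components
orthogonal to $\Pi$. On this event, Proposition 3.5 applies to the embedded
XY model with $o=y$ and $\delta=AR(y,y')/\eta^2\le1/16$. Therefore, in the
norm of $L^q(\PP)$,
\[
\|1_{\Omega_\Pi}\angle(z_y,z_{y'})\|_q\le C\sqrt{qR(y,y')}\qquad q\ge1\,.
\]
By Lemma 3.6, applied to $S=\sigma(B^*)$, we have
$1_\Omega|\sigma_y-\sigma_{y'}|\le
2\,\EE_\Pi[1_{\Omega_\Pi}\angle(z_y,z_{y'})]$ for every configuration.
Minkowski's inequality then gives
\begin{equation}
\bigl\|1_\Omega|\sigma_y-\sigma_{y'}|\bigr\|_q\le C\sqrt{qR(y,y')}\,.
\end{equation}

We now chain these bounds. Let $T_0:=\{x\}$ and let $T_k$ be a maximal
subset of $B(x,r)$ with mutual distances greater than $2^{-k}r$. It has at
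most $D^{k+1}$ points, and it is the whole ball for large $k$. Join each
point of $T_k$ to a nearest point of $T_{k-1}$, and bound the largest of
these increments by means of (3.7) with exponent $q+k$. We obtain
\[
\|1_\Omega\osc_{B(x,r)}\sigma\|_q\le
C\sum_{k\ge1}D^{\frac{k+1}{q+k}}\sqrt{(q+k)2^{-k}r}\le C\sqrt{qr}\,.
\]
Setting $p(r):=\max_x\PP(\osc_{B(x,r)}\sigma>\eta)$ and optimizing in $q$,
we get
\begin{equation}
\PP\bigl(\osc_{B(x,r)}\sigma\ge t\bigr)\le Ce^{-ct^2/r}+Mp(r/2)\,.
\end{equation}
As $V$ is finite, $p$ vanishes near $0$. Iterating (3.8) with $t=\eta$, we
find for $r\le r_0$
\[
p(r)\le C\sum_{k\ge0}M^ke^{-c\eta^22^k/r}\le C'e^{-c'/r}\,.
\]
Inserting this in (3.8) and recalling that $t\le2$, we obtain (3.6).
\end{proof}

Once the field is known to be regular, the plane can be adapted to it, and
no constant is lost.

\begin{thm}{\bf (Spin wave asymptotics)}
For the $O(N)$ model on a $D$-doubling network,
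\begin{equation}
\Bigl|\,1-\langle\sigma_x\cdot\sigma_y\rangle-\frac{N-1}{2}R(x,y)\Bigr|
\le CR(x,y)^{4/3}\qquad x,y\in V\,.
\end{equation}
\end{thm}
\begin{proof}
We may assume that $r:=R(x,y)$ is positive and small. Pin the model at $x$
and let $m:=\langle\sigma^1_y\rangle=\langle\sigma_x\cdot\sigma_y\rangle$.
For $j\ge2$ consider the embedded XY model in the plane of $e_1,e_j$. Set
\[
s:=r^{1/3}\,,\qquad Q:=Q(x,s)\,,\qquad\rho_*:=\min_Q\rho\,,\qquad
\omega:=\osc_{B(x,As)}\sigma\,.
\]
Then $1-\rho_*^2\le\omega^2$, and $R_Q(x,y)\le r(1+Cs)$ by (3.1). On the
event $\rho_*^2\ge1/2$ we have $\rho_*^{-2}\le1+2\omega^2$, and Proposition
3.5 applies with $\delta=2As$. Using (3.6) we obtain
\[
\langle(\sigma_y^j)^2\rangle\le r(1+Cs)\langle1+2\omega^2\rangle
+\PP(\omega^2>1/2)\le r(1+Cs)\,.
\]
Now $2(1-\sigma^1_y)=\sum_{j\ge2}(\sigma^j_y)^2+(1-\sigma^1_y)^2$, and the
last term has mean at most $Cr^2$ by (3.6). Hence
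$1-m\le\frac{N-1}2r+Cr^{4/3}$.

The opposite bound is Mermin's argument [Me]. Let $g$ be the Green function
with base point $x$ and pole $y$, and let
$S:=\sum J^\rho\,\nabla g\,\sin\nabla\theta$. Integration by parts along
$\theta\mapsto\theta+tg$ gives $\langle S\sigma^j_y\rangle=rm$ and
$\langle S^2\rangle\le\E[g]=r$. So $rm^2\le\langle(\sigma^j_y)^2\rangle$.
Summing over $j$ we get $(N-1)rm^2\le1-m^2$, whence
$1-m\ge\frac{N-1}2r-Cr^2$.
\end{proof}

For large distances we use the random cluster representation of the XY
model, whose monotonicity was observed by L.~Chayes [Ch]. Given $z$,
declare the edges {\it open} independently, with probabilities
$(1-e^{-2Jz_x^1z_y^1})_+$. Given $p_x:=|z^1_x|$ for all $x$, the signs of
$z^1$ form an Ising model with couplings $J^p$, and the open edges form its
random cluster model. In particular
\begin{equation}
0\le\langle z_x\cdot z_y\rangle=2\langle z^1_xz^1_y\rangle
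\le2\,\PP(\text{an open path joins $x$ to $y$})\,.
\end{equation}

\begin{lem}
Consider an XY model with arbitrary nonnegative couplings. Let
$\chi_1,\dots,\chi_k:V\to[0,1]$ be such that the sets $W_i:=\{\chi_i>0\}$
are disjoint and not joined by edges. Let $\Omega_i$ be the event that an
open path joins $I_i:=\{\chi_i=1\}$ to $V\setminus W_i$. Then
$\PP(\bigcap_i\Omega_i)\le\prod_i5\,\E[\chi_i]$.
\end{lem}
\begin{proof}
Let $F:=V\setminus\bigcup_i(W_i\setminus I_i)$ and multiply the density by
$\exp(h\sum_{x\in F}z^1_x)$, $h\ge0$. With respect to a product measure,
the density of $p$ is proportional to a product of two Ising partition
functions. The first has couplings $J^p$ and fields $hp_x1_F(x)$. The
second has couplings $J^q$, where $q=\sqrt{1-p^2}$, and no field. By
Griffiths' inequalities, the logarithm of this product has nonnegative
mixed derivatives in any two distinct variables among $h$ and the $p_x$. By
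the FKG inequality, the law of $p$ increases with $h$. Given $p$, the
random cluster model increases with $p$ and $h$. So the probability of the
increasing event $\bigcap_i\Omega_i$ is at most its limit as $h\to\infty$.

In the limit $z=e_1$ on $F$, and the events $\Omega_i$ are independent. Fix
$i$, and let $Z^\pm$ be the partition functions of the edges meeting $W_i$,
with $z=\pm e_1$ on $I_i$ and $z=e_1$ off $W_i$. Changing the sign of $z^1$
on the open clusters which meet $I_i$ shows that
$1-\PP(\Omega_i)=Z^-/Z^+$. The substitution
$\theta\mapsto\theta+\pi\chi_i$, Jensen's inequality and
$\langle\sin\nabla\theta\rangle=0$ give
\[
Z^-/Z^+\ge\exp\Bigl(-\sum J\bigl(1-\cos(\pi\nabla\chi_i)\bigr)\Bigr)
\ge1-\tfrac{\pi^2}{2}\E[\chi_i]\,.\qedhere
\]
\end{proof}

\begin{thm}{\bf (Correlation length and susceptibility)}
Consider the $O(N)$ model, $N\ge2$, with coupling $\beta\ge1$ on the edges
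of a $(d_f,\zeta,\Lambda)$-regular graph, and set $\xi:=\beta^{1/\zeta}$.
With constants depending only on $N,d_f,\zeta,\Lambda$,
\begin{equation}
1-C\bigl(d(x,y)/\xi\bigr)^\zeta\le\langle\sigma_x\cdot\sigma_y\rangle
\le Ce^{-c\,d(x,y)/\xi}\,.
\end{equation}
If $\beta\ge C$ and the diameter is at least $\xi$, then for every $x$
\begin{equation}
\sum_y\langle\sigma_x\cdot\sigma_y\rangle\asymp\beta^{\frac{d_S}{2-d_S}}\,,
\qquad
\biggl(\frac{\sum_yd(x,y)^2\langle\sigma_x\cdot\sigma_y\rangle}
{\sum_y\langle\sigma_x\cdot\sigma_y\rangle}\biggr)^{1/2}
\asymp\beta^{\frac1{d_w-d_f}}\,.
\end{equation}
\end{thm}
\begin{proof}
The resistance of this network is within a factor $\Lambda$ of
$(d/\xi)^\zeta$, so the lower bound follows from Theorem 3.7. By rotation
invariance, $\langle\sigma_x\cdot\sigma_y\rangle
=\frac N2\langle\rho_x\rho_y\,z_x\cdot z_y\rangle$. In view of (3.10), the
correlations are nonnegative, and it remains to bound the probability of an
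open path from $x$ to $y$ in any XY model on the graph with couplings at
most $\beta$.

Let $\ell:=\lambda\xi$, where $\lambda\ge1$ will be chosen below, and let
$L:=(2\Lambda^2)^{1/\zeta}$. By Lemma 3.1, each vertex $u$ has a cutoff
function equal to $1$ on $\{d(u,\cdot)\le\ell\}$, vanishing off
$\{d(u,\cdot)\le L\ell\}$, and of energy at most $C_0\lambda^{-\zeta}$. Let
$T$ be a maximal set of vertices with mutual graph distances greater than
$\ell$. There is $\Delta$, independent of $\ell$, such that each vertex has
at most $\Delta$ points of $T$ within distance $(2L+3)\ell$.

Suppose that $d(x,y)>2L\ell$ and that an open path joins $x$ to $y$.
Replace its vertices by nearest points of $T$, erase the loops, and keep
the first $n:=\lceil d(x,y)/(3\ell)\rceil$ points. Consecutive points are
within distance $3\ell$, so there are at most $\Delta^n$ possible
sequences. Each of them contains at least $n/\Delta$ points at mutual
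distances greater than $(2L+3)\ell$. For the cutoff functions of these
points all the events of Lemma 3.9 occur. The probability of the open path
is therefore at most
$\Delta^n(5C_0\lambda^{-\zeta})^{n/\Delta}\le e^{-n}$, if $\lambda$ is a
large constant. This proves (3.11).

By (3.11), positivity and the volume bounds,
$\sum_yd(x,y)^k\langle\sigma_x\cdot\sigma_y\rangle\asymp\xi^{d_f+k}$ for
$k=0,2$. Since $d_f/\zeta=d_S/(2-d_S)$, this is (3.12).
\end{proof}

\section{The Sigma Model associated to a Resistance Metric.}

In this section $(K,R)$ is a compact doubling space admitting an
approximating sequence. For $x\in K$ let $x_n$ be a nearest point of $V_n$.
We regard a function $f$ on $V_n$ as the bounded function
$x\mapsto f(x_n)$ on $K$. From now on $\|\cdot\|$ is the uniform norm, and
convergence in law refers to it.

Fix $o\in K$ and let $\sigma^n$ be the $O(N)$ model on $V_n$ pinned at
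$o_n$. The unpinned model is obtained by applying an independent uniform
rotation, so it suffices to study $\sigma^n$. We set
\[
\X:=\{s\in C(K,\Sph):s(o)=e_1\}\,.
\]

\begin{prop}{\bf (Tightness)}
Let $N\ge2$. Every subsequence of $(\sigma^n)$ has a further subsequence
which, in a suitable coupling, converges uniformly and almost surely to a
random element of $\X$. The limit is H\"older continuous for $R$, with
every exponent $\alpha<1/2$.
\end{prop}
\begin{proof}
For $k\ge1$, cover $V_n$ by at most $C^k$ balls of radius $2^{-k}$ and
apply (3.6) to the doubled balls. The largest increment of $\sigma^n$ over
distances at most $2^{-k}$ then has mean at most $C\sqrt{k2^{-k}}$. Hence
the $\alpha$-H\"older seminorms of the $\sigma^n$ have bounded means.
Extend each coordinate to $K$ with the same seminorm, by McShane's formula.
The extensions are tight in $C(K,\RR^N)$, and their uniform distance to
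$\sigma^n$ tends to zero in probability. We conclude by the theorems of
Prokhorov and Skorokhod and by Fatou's lemma.
\end{proof}

We call {\it limit law} any probability measure on $\X$ obtained in this
way, from any approximating sequence of $(K,R)$. To compare limit laws we
first identify the limit of the embedded XY model.

Let $T\ni o$ be a finite subset of $K$ and $T_n:=\{x_n:x\in T\}$. The Green
functions of $\E_n$ converge uniformly. The couplings of the trace of
$\E_n$ on $T_n$ are bounded by the inverse resistances. So these traces
converge to a network $J^T$ on $T$, determined by $R$, and the limiting
Green matrix on $T\setminus\{o\}$ is invertible. For $w\in C(K)$, let
$w^T_n$ be the function on $V_n$ which is harmonic off $T_n$ and has the
values $w(x)$ at $x_n$, $x\in T$. It is a constant plus a combination of
Green functions with convergent coefficients. Thus it converges uniformly
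to some $w^T\in C(K)$, and $\E_n[w^T_n]$ is bounded. If $T$ is
$\epsilon$-dense and $n$ is large then, by (3.1), the walk reaches $T_n$
within distance $C\sqrt\epsilon$ of its starting point with probability at
least $1-C\epsilon^{1/4}$. Therefore
\begin{equation}
\|w^T-w\|\to0\qquad\text{as the mesh of $T$ tends to zero}.
\end{equation}

\begin{lem}{\bf (Weighted resistances)}
For each strictly positive $w\in C(K)$ there is a function $R^w$ on
$K\times K$, depending only on $R$ and $w$, such that
$R_n^{w_n}(x_n,y_n)\to R^w(x,y)$ whenever the functions $w_n$ on $V_n$
converge uniformly to $w$.
\end{lem}
\begin{proof}
Let $T\ni o,x,y$ and apply (2.2) with the weight $w_n^T$. Since this weight
is harmonic off $T_n$, the last term of (2.2) depends only on $f|_{T_n}$
and can be computed in the trace network. Minimize over the other values of
$f$, and use (2.2) again on $T_n$. We find that the trace of the weighted
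network is the trace of $\E_n$ weighted by $w$. Hence the resistance
between $x_n$ and $y_n$ for the weight $w^T_n$ converges to the resistance
between $x$ and $y$ for the couplings $(J^T)^w$. By (4.1) and monotonicity,
its ratio to $R_n^{w_n}(x_n,y_n)$ is arbitrarily close to $1$ for fine $T$
and large $n$. So the latter converges, to a limit determined by $R$ and
$w$.
\end{proof}

Let $w$ take values in $[\frac12,1]$. We denote by $\phi^w$ the centered
Gaussian field on $K$ with $\phi^w(o)=0$ and
$\EE(\phi^w(x)-\phi^w(y))^2=R^w(x,y)$. Its covariance $G^w$ is the limit of
the weighted Green functions. It is continuous by Dudley's bound, since
$R^w\le4R$. Monotonicity in the couplings gives, in the sense of quadratic
forms,
\begin{equation}
G^1\le G^w\le4G^1\,,\qquad
e^{-4\tau}G^w\le G^{w'}\le e^{4\tau}G^w\,,\qquad\tau:=\|w-w'\|\,.
\end{equation}

As in [NW] and [DM], we make the cosine convex. Let $U$ be the even
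function with $U(0)=U'(0)=0$ and $U''(t)=\cos(|t|\wedge1)$. Then
$U(t)=1-\cos t$ for $|t|\le1$, $U''\ge\frac12$, and $|1-U''(t)|\le|t|$.

\begin{lem}
Let $w_n:V_n\to[\frac12,1]$ converge uniformly to $w\in C(K)$. Let
$\theta^n$ be the real field on $V_n$, vanishing at $o_n$, with density
proportional to $\exp(-\sum J_n^{w_n}U(\nabla\theta))$. Then $\theta^n$
converges in law to $\phi^w$.
\end{lem}
\begin{proof}
We use Theorem 2.5 with the scalar product $\E_n^{w_n}$. The increments of
$\theta^n$ have Gaussian tails and variances at most $8R_n$. Chaining, as
in Theorem 3.7 and Proposition 4.1, gives tightness.

Fix points $x^i\in K$ and let $\ell(\theta):=\sum_ic_i\theta(x^i_n)$ be a
finite linear combination. Let $h$ vanish at $o_n$ and satisfy
$\E_n^{w_n}(h,\theta)=\ell(\theta)$ whenever $\theta(o_n)=0$. By Lemma 4.2,
$v_n:=\E_n^{w_n}[h]$ converges to the variance $v$ of
$\sum_ic_i\phi^w(x^i)$. With $S:=\sum J_n^{w_n}U'(\nabla\theta)\nabla h$,
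integration by parts gives $\EE[Se^{it\ell}]=itv_n\EE e^{it\ell}$. The
function $S-\ell$ is odd, so Theorem 2.5 gives
\[
\EE(S-\ell)^2\le2\,\EE\sum J_n^{w_n}\bigl(1-U''(\nabla\theta)\bigr)^2
(\nabla h)^2\le16\,v_n\max_{\rm edges}R_n\longrightarrow0\,.
\]
Thus $\varphi_n(t):=\EE e^{it\ell}$ satisfies
$\varphi_n'=-tv_n\varphi_n+o(1)$, uniformly in $t$, and converges to
$e^{-vt^2/2}$.
\end{proof}

\begin{prop}{\bf (Uniqueness near a constant map)}
There is a nonempty open set $\U\subset\X$ such that the restrictions to
$\U$ of any two limit laws are linearly dependent.
\end{prop}
\begin{proof}
Let $\varepsilon:=1/(80N)$ and $\kappa(t):=1\wedge(2-2t)_+$, and let
$\sn t$ be the sine of $t$ truncated to $[-\pi/2,\pi/2]$. Given a finite
set $T\ni o$ and $0<b<\varepsilon$, to be chosen, define for bounded real
functions $u$ on $K$
\[
\psi(u):=\kappa\bigl(\|u\|/\varepsilon\bigr)\,
\kappa\bigl(\max\nolimits_T|u|/b\bigr)\,.
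\]
For continuous $\rho:K\to[\frac12,1]$ define a probability measure on
$C(K)$ by
\[
\lambda_\rho(F):=\frac{\EE\,(F\psi)(\rho\sn\phi^\rho)}
{\EE\,\psi(\rho\sn\phi^\rho)}\,.
\]
The denominator is positive, because a centered Gaussian measure charges
every ball around $0$.

\vskip0.1truecm\noindent
{\it Step 1: $T$ and $b$ can be chosen so that, for all $1$-Lipschitz $F$,}
\begin{equation}
|\lambda_\rho(F)-\lambda_{\rho'}(F)|\le20\,\tau\,,\qquad
\tau:=\|\rho-\rho'\|\,.
\end{equation}
Write $\phi^\rho=\phi^\rho_T+H^\rho t$, where $t$ is the restriction of
$\phi^\rho$ to $T':=T\setminus\{o\}$, $H^\rho t$ is the conditional mean
given $t$, and $\phi^\rho_T$ is independent of $t$. Let $C_T$ denote
constants depending only on $T$ and $(K,R)$.

The variance of $\phi^\rho_T(x)$ is at most $4R(x,T)$, and its increments
have variances at most $4R$. By Dudley's bound,
$m_T:=\sup_\rho\EE\|\phi^\rho_T\|$ tends to zero with the mesh of $T$.
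Conditional variances are minima of variances, so the covariances of
$\phi^\rho_T$ and $\phi^{\rho'}_T$ also satisfy (4.2). We can then write
them as $(k_x,k_y)$ and $(Bk_x,k_y)$, for vectors $k_x$ in a Hilbert space
and an operator with $e^{-4\tau}\le B\le e^{4\tau}$. Realize the two fields
as $W(k_x)$ and $W(B^{1/2}k_x)$, with one isonormal process $W$. The
standard deviations of the increments of their difference are at most
$C\tau$ times those of $\phi^\rho_T$. By the Sudakov-Fernique inequality,
\[
\EE\|\phi^\rho_T-\phi^{\rho'}_T\|\le Cm_T\tau\,.
\]

The second factor of $\psi$ depends only on $t$. Let $\Gamma^\rho$ be the
covariance matrix of $t$. After weighting by that factor, the vector
$v:=\rho\sin t$ has density proportional to
\[
\kappa\bigl(\max\nolimits_{T'}|v|/b\bigr)\,
\exp\Bigl(-\tfrac12\,t\cdot(\Gamma^\rho)^{-1}t
-\sum_{x\in T'}\log\cos t_x\Bigr)\,,\qquad t=\arcsin(v/\rho)\,.
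\]
By (4.2), $(\Gamma^\rho)^{-1}$ and the operator
$H^\rho=G^\rho(\cdot,T')(\Gamma^\rho)^{-1}$ are bounded by $C_T$ and
$C_T$-Lipschitz in $\rho$. Hence the laws of $v$ for $\rho$ and $\rho'$ can
be coupled so as to agree outside an event of probability $C_Tb^2\tau$.
When they agree, the two conditional means differ by at most $C_Tb\tau$. In
all cases $\|H^\rho t\|\le C_Tb$.

Let $u:=\rho\sn(\phi^\rho_T+H^\rho t)$, with $t$ so weighted, and let $u'$
be its coupled analogue for $\rho'$. Choosing first $T$ fine and then $b$
small, we obtain
\[
\EE\|u-u'\|\le(1+Cm_T+C_Tb)\tau\le2\tau\,,\qquad
\EE\|u\|\le m_T+C_Tb\le\varepsilon/4\,.
\]
With $\psi_0:=\kappa(\|\cdot\|/\varepsilon)$ we have
$\lambda_\rho(F)=\EE(F\psi_0)(u)/\EE\psi_0(u)$ and
$\EE\psi_0(u)\ge\frac12$. We may assume $F(0)=0$. Then $|F|\le\varepsilon$
on the support of $\psi_0$, the function $\psi_0$ is
$(2/\varepsilon)$-Lipschitz, and $F\psi_0$ is $3$-Lipschitz. The left side
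of (4.3) is thus at most $2(3\cdot2\tau+2\cdot2\tau)=20\tau$.

\vskip0.1truecm\noindent
{\it Step 2: a contracting Markov operator.}
For $s:K\to\Sph$ set $\Psi(s):=\prod_{j\ge2}\psi(s^j)$ if $s^1>0$
everywhere, and $\Psi(s):=0$ otherwise. This function is continuous, since
$|s^1|\ge\frac12$ everywhere when the product is nonzero. The set
$\U:=\X\cap\{\Psi>0\}$ is open and contains the constant map. We give it
the bounded metric $\sum_{j\ge2}\|s^j-\tilde s^j\|$.

For $j\ge2$, let $P_j$ be the Markov operator on $\U$ which keeps the
coordinates $s^i$ with $i\ne1,j$, draws $s^j$ from $\lambda_\rho$, where
$\rho:=(1-\sum_{i\ne1,j}(s^i)^2)^{1/2}$, and adjusts $s^1>0$. We have
$\rho\ge\frac12$ and
$\|\rho-\tilde\rho\|\le2\varepsilon\sum_{i\ne1,j}\|s^i-\tilde s^i\|$. By
(4.3), every $1$-Lipschitz $F$ satisfies
\[
|P_jF(s)-P_jF(\tilde s)|\le
\Bigl(1+\frac1{2N}\Bigr)\sum_{i\ne1,j}\|s^i-\tilde s^i\|\,.
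\]
So the average $P$ of the $P_j$ multiplies Lipschitz constants by at most
$(1+\frac1{2N})\frac{N-2}{N-1}<1$. It has therefore at most one invariant
probability measure.

\vskip0.1truecm\noindent
{\it Step 3: invariance.}
Let $\mu$ be a limit law, with $\sigma^n\to\sigma$ almost surely along a
subsequence. Weight the law of $\sigma^n$ by $\Psi$ and consider the
embedded XY model in the plane of $e_1,e_j$. Where $\Psi>0$ we have
$|\theta|\le\frac12$, and so $1-\cos\nabla\theta=U(\nabla\theta)$. The
conditional law of $\theta$ is thus the law of Lemma 4.3 with $w_n=\rho$,
weighted by $\psi(\rho\sn\theta)$. Let $P_{j,n}$ be the corresponding
conditional expectation. For bounded Lipschitz $F$,
\[
\EE\,\Psi(\sigma^n)F(\sigma^n)=\EE\,\Psi(\sigma^n)P_{j,n}F(\sigma^n)\,.
\]
By Lemma 4.3, $P_{j,n}F(\sigma^n)\to P_jF(\sigma)$ on $\{\Psi(\sigma)>0\}$.
Dominated convergence shows that $\Psi\mu$ is invariant under each $P_j$,
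and so under $P$. Since $\Psi$ and $P$ do not depend on the approximating
sequence, the proposition follows from Step 2.
\end{proof}

The set $\U$ may have very small probability. The next result shows that it
nevertheless determines the measure.

\begin{prop}{\bf (Unique continuation)}
The support of any linear combination $\nu$ of limit laws is both open and
closed in $\X$.
\end{prop}
\begin{proof}
Let $w\in C(K)$ vanish at $o$, let $T\ni o$ be finite, and set
$\chi_n:=w^T_n$, $\chi:=w^T$. Fix a coordinate plane. Let $g^t$ be the
isometry of $\X$ which rotates $s(x)$ in this plane by the angle
$t\chi(x)$, and define $g^t_n$ in the same way from $\chi_n$. Let $F$ be a
bounded Lipschitz function on $\X$, extended as such to all bounded maps
$K\to\RR^N$. A change of variables gives
\[
\EE F(g^t_n\sigma^n)=\EE\Bigl[F(\sigma^n)\exp\sum J_n^\rho\Bigl(
\bigl(\cos(t\nabla\chi_n)-1\bigr)\cos\nabla\theta
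+\sin(t\nabla\chi_n)\sin\nabla\theta\Bigr)\Bigr].
\]
The right side is an entire function of $t$. On a bounded set of complex
$t$ we have $|\cos(t\nabla\chi_n)-1|\le C(\nabla\chi_n)^2$ and
$|\sin(t\nabla\chi_n)|\le C|\nabla\chi_n|$. Applying (3.3) to the embedded
XY model, with $a={\rm Re}\sin(t\nabla\chi_n)$, we bound its modulus by
$e^{C\E_n[\chi_n]}\sup|F|$. This is bounded in $n$. By Vitali's theorem,
$t\mapsto\nu(F\circ g^t)$ extends to an entire function.

Suppose that $\nu$ vanishes on the ball of radius $2\epsilon$ around $s$,
and let $F$ be supported in the ball of radius $\epsilon$. Then
$\nu(F\circ g^t)=0$ for small real $t$, and hence for all real $t$. So
$\nu$ vanishes near $g^{-t}s$. The support of $\nu$ is therefore invariant
under $g^t$. As it is closed, (4.1) shows that it is invariant under the
rotation in any coordinate plane by any continuous angle vanishing at $o$.

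Products of these rotations, one for each coordinate plane, give every
continuous $g:K\to SO(N)$ with $g(o)=I$ which is uniformly close to $I$.
If $s'\in\X$ is close to $s$, then $s'=gs$ for such a map: take for $g(x)$
the smallest rotation carrying $s(x)$ to $s'(x)$. Hence the support is
open.
\end{proof}

We can now complete the construction.

\begin{thm}{\bf (Existence and universality of the continuum limit)}
Let $N\ge3$ and let $(K,R)$ be a compact doubling metric space of
topological dimension one which admits an approximating sequence. There is
a probability measure $\mu$ on $C(K,\Sph)$, depending only on $N$ and
$(K,R)$, such that the $O(N)$ models on every approximating sequence
converge in law to $\mu$. Moreover:
\begin{itemize}
\item[i)] $\mu$ has full support and is invariant under $O(N)$ and under
the isometries of $(K,R)$;
\item[ii)] $\mu$-almost every map is H\"older continuous for $R$, with
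every exponent less than $1/2$, and the two-point function satisfies (3.9);
\item[iii)] $\mu$ is quasi-invariant under every continuous $g:K\to O(N)$
which is a uniform limit of maps $g_n:V_n\to O(N)$ with
$\sup_n\E_n[g_n]<\infty$.
\end{itemize}
\end{thm}
\begin{proof}
Since $\dim K<N-1$, every $s\in\X$ is homotopic to a constant map
[HW, Chapter VI]. Let $s_t$ be such a homotopy, and lift the path $s_t(o)$
to a path $k_t$ in $SO(N)$ starting at $I$. Then $k_t^{-1}s_t$ joins $s$ to
the constant $e_1$ inside $\X$. Thus $\X$ is connected.

Given two limit laws, Proposition 4.4 provides a nontrivial linear
combination of them which vanishes on $\U$. By Proposition 4.5 it vanishes
on $\X$. Both laws have mass one, so they coincide. With Proposition 4.1
this proves convergence of the pinned models, and hence of the unpinned
ones.

Full support follows from Proposition 4.5, and $O(N)$ invariance passes to
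the limit. An isometry carries an approximating sequence to another one,
and so preserves $\mu$. Assertion ii) follows from Proposition 4.1 and
Theorem 3.8. For iii), rotation invariance shows that the relative entropy
of the law of $g_n\sigma$ with respect to that of $\sigma$, in the unpinned
model on $V_n$, equals
\[
\sum J_n\,\langle\sigma_x\cdot\sigma_y\rangle
\Bigl(1-\tfrac1N{\rm Trace}\bigl(g_n(x)^{-1}g_n(y)\bigr)\Bigr)
\le\frac{\E_n[g_n]}{2N}\,,
\]
where $\E_n[g_n]$ is the sum of the energies of the matrix entries. By
lower semicontinuity, the image of $\mu$ under $g$ has finite entropy with
respect to $\mu$. The same holds for $g^{-1}$, so the two measures are
equivalent.
\end{proof}

\begin{cor}
For all $N\ge3$ and $\beta>0$, Theorem 4.6 applies to $(K,R/\beta)$ when
$K$ is a connected post critically finite set with a regular harmonic
structure, or the Sierpinski carpet. On the carpet, with constants
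independent of $\beta$,
\[
1-C\beta^{-1}|x-y|^\zeta\le\int\sigma(x)\cdot\sigma(y)\,d\mu
\le C\exp\bigl(-c\,\beta^{-1/\zeta}|x-y|\bigr)\,.
\]
\end{cor}
\begin{proof}
These are the examples a) and b) of Section 2. On the carpet graph of level
$n$ the coupling is comparable to $\beta3^{n\zeta}$ and the graph distance
to $3^n|x-y|$. We apply (3.11) and let $n\to\infty$.
\end{proof}

\end{document}
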